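# The regularized visible tangency: sharp scales, limit laws and grazing cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonet and Seara computed the transition map of the Sotomayor–Teixeira regularization of a visible fold, for transition functions of finite order and on the strongly contracted part of the section. We describe this map on the whole section and at tangencies of every even order. We remove the restriction of Novaes and Rondón on the order of the transition function, and find a new exponent below their threshold. We prove a limit law that covers flat $C^\infty$ transition functions and the usual analytic ones. Finally, a repelling grazing cycle produces at most two cycles if the transition function has a concave tail, but unboundedly many for a generic $C^\infty$ transition function.

## 1. Setting and previous results

Let $X^\pm$ be $C^\infty$ planar vector fields with $X_1^+(0)>0$ and $X_2^-(0)>0$. Assume that the orbit of $X^+$ through the origin is
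$$y=Ax^n+O(x^{n+1}),\qquad A>0,\quad n\ge2\text{ even}.$$
The visible fold is the case $n=2$.

A *transition function* is a Lipschitz nondecreasing function $\varphi$ with $\varphi(\pm\infty)=\pm1$. It is of *ST type* if $\varphi(v)<1$ exactly when $v<1$. The regularized field is
$$Z_\varepsilon=\tfrac12\big(1+\varphi(y/\varepsilon)\big)X^++\tfrac12\big(1-\varphi(y/\varepsilon)\big)X^- .$$

Replace $x$ by the first integral of $X^-$ that equals $x$ on $y=0$. Since $y$ is unchanged, $Z_\varepsilon$ keeps its form. Where $\varphi>-1$, its orbits satisfy
$$\frac{dy}{dx}=f+g\,H(y/\varepsilon),\qquad f=\frac{X_2^+}{X_1^+},\quad g=\frac{X_2^-}{X_1^+},\quad H=\frac{1-\varphi}{1+\varphi}.\tag{1}$$
Put $g_0=g(0,0)>0$ and $\vartheta=f_y(0,0)$. The first integral of $X^+$ with $I(0,y)=y$ has the form
$$I(x,y)=y-Ax^nB(x)-xyJ(x,y),\qquad B(0)=1,\quad J(0,0)=\vartheta,\tag{2}$$
with $B$ and $J$ smooth.

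Fix a closed box around the origin on which $B$, $I_y$, $gI_y/g_0$ and $-\partial_x^nI/(n!A)$ lie in $(\frac12,2)$. Take its half-width $a$, and then $E_0>0$, so small that each level $I=E$ with $|E|\le2E_0$ is a graph $y=\psi(x,E)$ over $[-a,a]$ in the box, with $\psi(\pm a,E)>0$.

For $|E|\le E_0$, follow $Z_\varepsilon$ from $(-a,\psi(-a,E))$ to $x=a$. The value of $I$ there defines the **transition map** $T_\varepsilon(E)$. Its Filippov limit is $\max(E,0)$. The map $P_\varepsilon$ of [1] is $T_\varepsilon$ in other, $\varepsilon$-independent, coordinates. In the notation of [1], $P_\varepsilon=x_0^++\alpha^+T_\varepsilon+O(T_\varepsilon^2)$.

The best previous results known to us are the following. Here $p$ is the integer order of vanishing of $1-\varphi$ at $1^-$.

* Bonet and Seara [1] treat $n=2$ and finite $p$. Their main theorem gives the asymptotics of $T_\varepsilon$ for $E\le\varepsilon-c\varepsilon^{2s}$, where $s<p/(2p-1)$.
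* Kristiansen [2] develops a blow-up method for flat slow manifolds and applies it to $\varphi=\tanh$, for the normal form $X^+=(1,2x)$, $X^-=(0,1)$.
* Kristiansen [3] treats $n=2$ and tails $1-\varphi\sim cv^{-k}$, with $k\in\mathbb N$, that are smooth in $1/v$. He describes the map on a full neighbourhood of the tangent orbit and proves that a repelling grazing cycle yields a unique saddle-node. Bonet and Seara [4] prove the latter for ST type with $n=p=2$.
* Novaes and Rondón [5] treat every even $n$, on the contracted part of the section, under the hypothesis $p\ge n-1$.
* Unbounded numbers of cycles are known to arise from canards [6, 7]. In [6] the singularity is a two-fold, and $\varphi$ is chosen according to the desired number of cycles.

## 2. Results

Let $Q$ be a monic polynomial of even degree $m\ge2$. Let $h:\mathbb R\to[0,\infty]$ be continuous and nonincreasing, with $h(Y)=O(Y^{-q})$ at $+\infty$ for some $q>1/m$. The model equation
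$$\frac{du}{d\xi}=h\big(u+Q(\xi)\big)\tag{3}$$
has a scattering map $S[h,Q]:u(-\infty)\mapsto u(+\infty)$, constructed in Section 3.

Throughout, $\varepsilon$ is small, and $c,C>0$ are independent of $\varepsilon$ and $E$. The symbol $\asymp$ denotes two-sided bounds with such constants.

### The transition map

**Theorem 1 (finite order).** Let $\varphi$ be of ST type with $H(v)=\kappa(1-v)^p(1+O(1-v))$ as $v\uparrow1$, where $\kappa>0$ and $p\ge1$ is real. Define $\ell,\delta>0$ by $g_0\kappa\,\ell\,\delta^{p-1}=\varepsilon^p$ and the first relation in the relevant case below.

**(i)** If $p\ge n-1$, put
$$\delta=A\ell^n,\qquad b=\varepsilon,\qquad Q=\xi^n+\vartheta\frac{\varepsilon\ell}{\delta}\xi,\qquad \rho=\frac\delta\varepsilon .$$

**(ii)** If $p<n-1$ and $\vartheta\ne0$, put $r=(|\vartheta|\varepsilon/(nA))^{1/(n-1)}$ and
$$\delta=\tbinom n2Ar^{n-2}\ell^2,\qquad b=\max_{|x|\le a}I(x,\varepsilon),\qquad Q=\xi^2,\qquad\rho=r+\frac\ell r .$$

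Let $S=S[(-Y)_+^p,Q]$. Then $\rho\to0$ and, uniformly for $|E|\le E_0$,
$$T_\varepsilon(E)=b+\delta\,S\Big(\frac{E-b}\delta\Big)+O(\rho\delta).$$
Moreover, $S(u)-S(-\infty)=O(\exp(-c|u|^{1/n}))$ for $u\le0$. In case (ii),
$$b=\varepsilon+(n-1)Ar^n(1+O(r)),\qquad \delta\asymp\varepsilon^{\left(2p+\frac{n-2}{n-1}\right)/(2p-1)}.$$

For $n=2$, on the interval considered in [1], this gives $T_\varepsilon=\varepsilon+\delta S(-\infty)+O(\varepsilon^{(2p+1)/(2p-1)})$. It thus contains the main theorem of [1], whose inner equation is (3) in other variables.

In case (i) the scale is that of [5], and what is new is the uniformity over the whole section. Case (ii) is the range excluded in [5]. For example, $n=4$ and $\varphi=(3v-v^3)/2$ on $[-1,1]$ give $\delta\asymp\varepsilon^{14/9}$, whereas extrapolating case (i) would give $\varepsilon^{8/5}$.

To go beyond finite order, put $V(t)=\min\{v:H(v)\le1/t\}$, so that $H(V(t))=1/t$. We say that $\varphi$ has *index* $\gamma$ if, for some continuous $\alpha>0$,
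$$\lim_{t\to\infty}\frac{V(ts)-V(t)}{\alpha(t)}=\frac{s^\gamma-1}{\gamma}\qquad(s>0).\tag{4}$$
The right side means $\log s$ when $\gamma=0$. This is de Haan's condition for the distribution function $(1+\varphi)/2$ to lie in an extreme-value domain of attraction [8, Ch. 1]. The standard examples are:

* $\gamma=-1/p$ when $1-\varphi(1-s)$ is regularly varying of index $p$ at $0^+$;
* $\gamma=1/k$ when $1-\varphi$ is regularly varying of index $-k$ at $+\infty$;
* $\gamma=0$ for $\tanh$, for $\operatorname{erf}$, and for the flat $C^\infty$ step equal to $\tanh(v/(1-v^2))$ on $(-1,1)$.

Let $h_\gamma(Y)=(1+\gamma Y)_+^{-1/\gamma}\in[0,\infty]$ and $h_0(Y)=e^{-Y}$.

**Theorem 2 (limit law).** Let $\varphi$ have index $\gamma\in(-\frac1{n-1},n)$. For small $\varepsilon$ there is $t\ge1$ such that
$$\ell=\Big(\frac{g_0}{At}\Big)^{1/(n-1)}\quad\text{satisfies}\quad\delta:=A\ell^n=\varepsilon\alpha(t).$$
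Put $b=\varepsilon V(t)$ and $S=S[h_\gamma,\xi^n]$. Then $S(-\infty)$ is finite and, uniformly for $|E|\le E_0$,
$$T_\varepsilon(E)=b+\delta\,S\Big(\frac{E-b}\delta\Big)+o(\delta).$$
In particular, for every $\varphi$ of index $0$,
$$T_\varepsilon(E)=\delta\log\big(e^{E/\delta}+c_ne^{b/\delta}\big)+o(\delta),\qquad c_n=\int_{\mathbb R}e^{-\xi^n}d\xi .$$

For example, the flat step above has $V=\sqrt{1+\Lambda^{-2}}-\Lambda^{-1}$ and $\alpha=\Lambda^{-2}$ for large $\Lambda=\log t$. Take $n=2$, $A=g_0=1$ and $N=\frac12\log(1/\varepsilon)$. Then $\Lambda=N+\log N+o(1)$, so for $E\le0$
$$T_\varepsilon(E)=\varepsilon\Big(1-\frac1N+\frac{2\log N+1+\log\pi+o(1)}{2N^2}\Big).$$

The next theorem needs neither an asymptotic form for $\varphi$ nor a condition on $\vartheta$.

**Theorem 3 (sharp scale).** Let $\varphi$ be of ST type, and suppose that for some $K$ and all small $0<s\le s'$,
$$\frac{H(1-s)}s\le K\,\frac{H(1-s')}{s'}.\tag{5}$$
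Put $M=\max_{|x|\le a}I(x,\varepsilon)$ and $L(d)=|\{x\in[-a,a]:I(x,\varepsilon)>M-d\}|$. Then the equation
$$L(d)\,H(1-d/\varepsilon)=d$$
has a smallest positive solution $d_\varepsilon=o(\varepsilon)$. We have $T_\varepsilon(E)=E$ for $E\ge M$, and
$$M-T_\varepsilon(E)\asymp\min(M-E,\,d_\varepsilon)\qquad(-E_0\le E\le M).$$

Condition (5) holds if $1-\varphi\asymp(1-v)^p$ for any $p\ge1$. It also holds if $\varphi$ is concave near $1$, however flat it is there.

### Grazing cycles

A *repelling grazing family* is a smooth family $X^\pm_\mu$ with the following properties.

* The pair $X_0^\pm$ is as in Section 1.
* The orbit $\Gamma$ of $X_0^+$ through the origin is periodic, lies in $y>0$ apart from that point, and has multiplier $\lambda>1$.
* The continuation of $\Gamma$ passes through $(0,\mu)$. This is the usual transversality condition, with $\mu$ normalized.

The unfolding of the tangency is otherwise arbitrary. Let $\Pi$ be the return map of $Z_{\mu,\varepsilon}$ to $x=-a$, in the coordinate $E$. *Cycles near $\Gamma$* are the fixed points of $\Pi$ in a small interval $[-E_1,E_1]$ independent of $\mu$ and $\varepsilon$.

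**Theorem 4 (at most two cycles).** Suppose that $H$ is convex on some $[v_1,\infty)$ with $0<H(v_1)<\infty$. Suppose also that, for large $v$, $H$ is $C^2$ and $v^2H''$ is bounded.

For every repelling grazing family there are $\mu_1>0$ and $\mu_\varepsilon\to0$ with the following property. For $|\mu|\le\mu_1$, the number of cycles near $\Gamma$ is $0$, $1$ or $2$ according as $\mu<\mu_\varepsilon$, $\mu=\mu_\varepsilon$ or $\mu>\mu_\varepsilon$.

If Theorem 2 also applies, then
$$\mu_\varepsilon=b+\delta(\mu_*+o(1)),\qquad\mu_*=\min_u\frac{\lambda S(u)-u}{\lambda-1}.$$
For index $0$, $\ \mu_*=\log\frac{c_n}{\lambda-1}+\frac{\lambda\log\lambda}{\lambda-1}$.

Concavity of $\varphi$ implies convexity of $H$, and the condition at large $v$ is automatic for ST type. Theorem 4 therefore covers the transition functions of [1], $\arctan$ (normalized), and the three index-$0$ examples, for every $n$.

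Some hypothesis on the tail is necessary. Let $\mathcal T$ be the complete metric space of nondecreasing $C^\infty$ functions equal to $\pm1$ for $\pm v\ge1$, with the $C^\infty$ topology.

**Theorem 5 (generically, no bound).** There is a residual set $\mathcal G\subset\mathcal T$, whose members satisfy $\varphi'>0$ on $(-1,1)$, with the following property. For every $\varphi\in\mathcal G$, every repelling grazing family and every $N$, there is a sequence $(\mu,\varepsilon)\to0$ along which $Z_{\mu,\varepsilon}$ has at least $N$ hyperbolic limit cycles converging to $\Gamma$.

We do not treat $\gamma\ge n$, where the model has no scattering map. When $p<n-1$ and $\vartheta=0$, Theorem 3 gives the sharp order but not the leading constant.

## 3. Preliminaries

### The model map

Since $h$ is nonincreasing, the distance between two solutions of (3) is nonincreasing. Hence solutions are unique forward in $\xi$ and preserve order. They exist for all later $\xi$, because $Y=u+Q$ satisfies $Y'=Q'+h(Y)$ and is repelled from $\{h=\infty\}$.

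The solutions with $u(-R)=u_-$ increase with large $R$ and satisfy
$$0\le u(\xi)-u_-\le\int_{-\infty}^\xi h(u_-+Q).$$
They converge to the unique solution with $u(-\infty)=u_-$. Its limit at $+\infty$ is finite because $mq>1$. Thus $S[h,Q]$ is well defined, nondecreasing and $1$-Lipschitz.

### The equation for the level

Along (1), the function $E(x)=I(x,y(x))$ satisfies
$$E'=G\,H(y/\varepsilon),\qquad G=gI_y\asymp1.\tag{6}$$
Fix $v_0$ with $\max|f/g|<H(v_0)<\infty$. The line $y=\varepsilon v_0$ can only be crossed upwards, so all our orbits stay above it.

Lemmas 6 and 8 allow a parameter $\mu$; for a single system, take $\mu=0$. Since $I_\mu(0,y)=y$, we have $I_\mu-I_0=O(|\mu x|)$.

**Lemma 6.** For small $(\mu,\varepsilon)$, $T_\varepsilon$ is defined and increasing on $[-E_0,E_0]$. It converges uniformly to $\max(E,0)$ as $(\mu,\varepsilon)\to0$.

*Proof.* Fix $\eta\in(0,E_0)$. Since $I(x,0)\le C|\mu|$, the inequality $I\ge\eta$ forces $y\ge c\eta$, and there $E'=o(1)$. Thus $E\le E(x)\le\max(E,\eta)+o(1)$, and the orbit reaches $x=a$ inside the box. Also $T_\varepsilon(E)\ge E(0)=y(0)>\varepsilon v_0$. Monotonicity follows from uniqueness of solutions. ∎

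### Rescaling

Given a centre $(x_\varepsilon,y_\varepsilon)$ with $y_\varepsilon\to0$, and scales $\ell,\delta$, put $b=I(x_\varepsilon,y_\varepsilon)$ and
$$\xi=\frac{x-x_\varepsilon}\ell,\qquad Y=\frac{y-y_\varepsilon}\delta,\qquad u=\frac{E-b}\delta,$$
$$Q_\varepsilon(\xi)=\frac{b-I(x_\varepsilon+\ell\xi,y_\varepsilon)}\delta,\qquad h_\varepsilon(Y)=\frac{g_0\ell}\delta H\Big(\frac{y_\varepsilon+\delta Y}\varepsilon\Big).$$
Then (6) is exactly
$$u'=\sigma\,h_\varepsilon(Y),\qquad Y=\frac{u+Q_\varepsilon(\xi)}w .\tag{7}$$
Here $\sigma=G/g_0$, and $w$ is the mean of $I_y$ between $(x,y_\varepsilon)$ and $(x,y)$. Both lie in $(\frac12,2)$ and equal $1+O(|x|+|y|+|y_\varepsilon|+|\mu|)$.

The variable $\xi$ ranges over the interval $[\xi_-,\xi_+]$ corresponding to $|x|\le a$. We write $\widehat T_\varepsilon(u)=(T_\varepsilon(b+\delta u)-b)/\delta$.

**Lemma 7.** Suppose that $Q_\varepsilon\le C(1+|\xi|)^n$, and that $h_\varepsilon(Y)\ge c|Y|-C$ whenever $Y\le0$ and $y\ge\varepsilon v_0$. Then every orbit starting on the section satisfies $u\ge-C(1+|\xi|)^n$ for $\xi\le0$, and $u\ge-C$ for $\xi\ge0$.

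*Proof.* Equation (7) gives $u'\ge-c(u+Q_\varepsilon)-C$; when $u+Q_\varepsilon\ge0$ this is trivial. Hence $u'\ge-cu-C(1+|\xi|)^n$. At $\xi_-$ we have $y>y_\varepsilon$, so $u>-Q_\varepsilon$ there. Therefore
$$u(\xi)\ge-C(1+|\xi_-|)^ne^{-c(\xi-\xi_-)}-C\int_{\xi_-}^\xi(1+|s|)^ne^{-c(\xi-s)}ds.$$
The first bound follows from $1+|s|\le(1+|\xi|)(1+|\xi-s|)$. The second follows from $u'\ge0$. ∎

**Lemma 8.** Along a sequence $\varepsilon\to0$, suppose that:

* $x_\varepsilon=0$, $\ \ell\to0$, $\ \delta=A\ell^n$ and $(|y_\varepsilon|+|\mu|)\ell/\delta\to0$;
* $h_\varepsilon$ converges pointwise to a continuous $h:\mathbb R\to[0,\infty]$;
* $h_\varepsilon(Y)\le C(1+Y)^{-q}$ for $Y\ge0$, with $q>1/n$.

Then $\widehat T_\varepsilon\to S[h,\xi^n]$ locally uniformly.

*Proof.* By (2), $b=y_\varepsilon$ and $Q_\varepsilon=\xi^nB(\ell\xi)+o(1)\xi$, with $o(1)$ uniform in $\xi$. So $Q_\varepsilon\to\xi^n$ locally uniformly, and
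$$c\xi^n-C\le Q_\varepsilon\le C(1+|\xi|)^n.\tag{8}$$

By monotonicity, $h_\varepsilon\to h$ locally uniformly as maps into $[0,\infty]$. Also $\sigma,w\to1$ locally uniformly. Comparing derivatives at a contact point gives the following barrier principle.

> **(∗)** Let $z$ be $C^1$ on a compact interval, with $z'<h(z+\xi^n)$. For small $\varepsilon$, every solution of (7) with $u\ge z$ at the left endpoint satisfies $u\ge z$ throughout. The same holds with all inequalities reversed.

Fix $u_-$. Let $u$ solve (7) and $\tilde u$ solve the model, both with initial value $u_-$. Since $u,\tilde u\ge u_-$, the estimate (8) and the tail bound show that each varies by $O(R^{1-nq})$ on the two half-lines $|\xi|\ge R$, for large $R$.

On $[-R,R]$, apply (∗) to
$$z=\tilde u\mp\big(CR^{1-nq}+\eta(\xi+R)\big),\qquad \eta>0.$$
These are strict barriers because $h$ is nonincreasing. Letting $\varepsilon\to0$, $\eta\to0$ and $R\to\infty$, in this order, proves pointwise convergence. The maps are monotone and the limit is continuous, so the convergence is locally uniform. ∎

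## 4. Proof of Theorem 1

Take $y_\varepsilon=\varepsilon$, and put $\nu=\delta/\varepsilon$ and $h=(-Y)_+^p$. The relation between $\ell$ and $\delta$ gives
$$h_\varepsilon(Y)=h(Y)(1+O(\nu|Y|)),\qquad h_\varepsilon(Y)\asymp h(Y)\qquad(y\ge\varepsilon v_0).\tag{9}$$

**Step 1: the scales.** We show that, for a suitable $x_\varepsilon$, the coefficients of $Q$ are bounded, $\rho\to0$, and
$$\begin{gathered}|x_\varepsilon|+\ell+\varepsilon+\nu\le C\rho,\qquad|Q_\varepsilon-Q|\le C\rho(1+|\xi|)^{n+1},\\ c\xi^2-C\le Q_\varepsilon\le C(1+|\xi|)^n.\end{gathered}\tag{10}$$

In case (i), take $x_\varepsilon=0$. We have $\ell\to0$ and $A\ell^{n-1}=g_0\kappa\nu^p$. Hence $\nu\to0$, $\ell\le C\nu$ and $\varepsilon=A\ell^n/\nu\le C\nu$. By (2),
$$Q_\varepsilon=\xi^nB(\ell\xi)+(\ell/\nu)\,\xi J(\ell\xi,\varepsilon),$$
and (10) follows.

In case (ii), the definitions give
$$\ell/r\asymp r^{(n-1-p)/(2p-1)}\to0,\qquad\nu\asymp r^{(2n-3)/(2p-1)}\le r.$$
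The second relation is the stated order of $\delta$. By (2),
$$\Psi(\zeta):=\frac{\varepsilon-I(r\zeta,\varepsilon)}{Ar^n}=\zeta^nB(r\zeta)+\frac n{|\vartheta|}\,\zeta J(r\zeta,\varepsilon).$$
On the whole range $|r\zeta|\le a$ we have $\Psi\ge\frac12\zeta^n-C|\zeta|$ and $|\Psi^{(n)}|\le C$. On compact sets, $\Psi$ is $O(r)$-close in $C^n$ to $\zeta^n+n\operatorname{sgn}(\vartheta)\zeta$. This polynomial has a unique minimum, with value $1-n$ and second derivative $n(n-1)$.

So $\Psi$ has a unique global minimum point $\zeta_\varepsilon=O(1)$, with value $1-n+O(r)$. This gives the formula for $b$. It also gives, on the whole range,
$$cz^2\le\Psi(\zeta_\varepsilon+z)-\Psi(\zeta_\varepsilon)=\tbinom n2z^2(1+O(r))+O(|z|^3+|z|^n).$$
Take $x_\varepsilon=r\zeta_\varepsilon$ and $z=\ell\xi/r$. Dividing by $\binom n2(\ell/r)^2$ yields (10).

**Step 2: contraction in the model.** Let $\Phi(\xi,u)$ be the limit at $+\infty$ of the model solution through $(\xi,u)$. It is locally Lipschitz, and $1$-Lipschitz in $u$. We claim that its local Lipschitz constant in $u$ satisfies
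$$\operatorname{Lip}_u\Phi(\xi,u)\le C\exp\big(-c\min(|\xi|,|u|^{1/n})\big)\qquad(\xi\le0,\ u\le0).\tag{11}$$

Fix $R_0$ with $Q'\le-2$ on $\xi\le-R_0$. There, $Y=u+Q$ satisfies $Y'\le-1$ whenever $Y\ge-1$.

Put $R=\min(|\xi|,(|u|/2)^{1/n})$. We may assume that $R$ is large, so that $u+Q(-R)<0$. Solutions are constant while $Y>0$. Hence the solution through $(\xi,u)$, and all nearby ones, have $Y\le0$ at $-R$. They then have $Y\le-1$ on $[-R+1,-R_0]$. On that interval $h'\le-1$, so their differences contract by a factor $Ce^{-R}$. This proves (11).

Taking $\xi\to-\infty$ in (11) and integrating in $u$ proves the assertion about $S(u)-S(-\infty)$.

**Step 3: comparison.** We use the Alekseev–Gröbner form of variation of constants. Let $u$ solve (7) with any admissible initial value $u_-$, and extend it by constants outside $[\xi_-,\xi_+]$. Put $\mathcal R=u'-h(u+Q)$.

The function $\Phi(\xi,u(\xi))$ equals $S(u_-)$ near $-\infty$ and $\widehat T_\varepsilon(u_-)$ near $+\infty$. Since $\Phi$ is constant along model solutions,
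$$|\widehat T_\varepsilon(u_-)-S(u_-)|\le\int_{\mathbb R}\operatorname{Lip}_u\Phi(\xi,u(\xi))\,|\mathcal R(\xi)|\,d\xi.\tag{12}$$

If $\mathcal R(\xi)\ne0$, then $u+Q<0$ or $u+Q_\varepsilon<0$, and so $u\le C-c\xi^2$. Lemma 7 applies by (9) and (10), and its bounds persist for the extension. Thus at such points $\xi\le C$ and $|u|\le C(1+|\xi|)^n$.

At such points of $[\xi_-,\xi_+]$ we also have $|Y|\le C(1+|\xi|)^n$, and hence $\sigma,w=1+O(\rho(1+|\xi|)^n)$. With (9) and (10), this gives
$$|\mathcal R|\le C\rho(1+|\xi|)^N$$
for some $N=N(n,p)$. The same bound holds for $\xi<\xi_-$, because there $\mathcal R=-h(u+Q)$ and $\rho|\xi|\ge c\ell|\xi|\ge c$.

By (11), the integral in (12) is at most
$$C\rho\int_{\mathbb R}(1+|\xi|)^N\exp(-c|\xi|^{2/n})\,d\xi=O(\rho).\qquad∎$$

## 5. Proof of Theorem 2

**Step 1: the lemmas apply.** Choose $0<\beta<1/(n-1)$ and $0<\beta'<n$ with $-\beta<\gamma<\beta'$. Put $t_0=1/H(v_0)$.

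Applying (4) to $V(4t)-V(2t)$ in two ways gives $\alpha(2t)/\alpha(t)\to2^\gamma$. Hence, for $t\ge t_0/2$ and integers $k\ge0$,
$$V(2t)-V(t)\le C\alpha(t),\qquad c\,2^{-k\beta}\le\frac{\alpha(2^kt)}{\alpha(t)}\le C\,2^{k\beta'}.$$
In particular $\alpha(t)\ge ct^{-\beta}$. Summing over dyadic intervals gives
$$V(ts)-V(t)\le C\alpha(t)s^{\beta'}\qquad(s\ge1),\tag{13}$$
$$V(t)-V(\tau)\le C\alpha(t)(t/\tau)^\beta\qquad(t_0\le\tau\le t).\tag{14}$$

The function $A\ell^n/\alpha(t)$ of $t$ is positive and continuous, and tends to $0$ at infinity. So the required $t$ exists, and $t\to\infty$ as $\varepsilon\to0$.

Take $x_\varepsilon=0$ and $y_\varepsilon=\varepsilon V(t)$. By (14) and the lower bound on $\alpha$,
$$|y_\varepsilon|\ell/\delta=\ell|V(t)|/\alpha(t)\le C\ell t^\beta\to0.$$

We have $h_\varepsilon(Y)=tH(V(t)+\alpha(t)Y)$. It takes the value $1/s$ at $Y=(V(ts)-V(t))/\alpha(t)$. By monotonicity, (4) gives $h_\varepsilon\to h_\gamma$, and (13) gives the tail bound with $q=1/\beta'$. So Lemma 8 applies.

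If $Y\le0$ and $v=V(t)+\alpha(t)Y\ge v_0$, apply (14) with $\tau=1/H(v)$. Since $V(\tau)\le v$ and $h_\varepsilon(Y)\ge1$,
$$|Y|\le Ch_\varepsilon(Y)^\beta\le Ch_\varepsilon(Y).$$
So Lemma 7 applies too. It remains to prove uniformity at the two ends of the section.

**Step 2: the upper end.** For $u\ge U$ with $U$ large, both $\widehat T_\varepsilon(u)-u$ and $S(u)-u$ lie between $0$ and $C\int_{\mathbb R}(U+\xi^n)^{-q}d\xi$. This bound tends to $0$ as $U\to\infty$.

**Step 3: the lower end.** Fix $R>1$. Let $\tilde u$ be the model solution with $\tilde u(-\infty)=-U$, and put $\tilde Y=\tilde u+\xi^n$. We claim that $\tilde Y\le0$ on $[-R,-1]$ if $U$ is large.

Where $\xi\le-1$ and $\tilde Y\ge0$, we have $\tilde Y'\le n\xi^{n-1}+1\le\frac n2\xi^{n-1}<0$. So it suffices to check the claim at $-R$. If $\tilde Y(-R)>0$, then $\tilde Y\ge\frac12(\xi^n-R^n)$ for all $\xi\le-R$. It follows that
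$$\tilde Y(-R)\le R^n-U+\int_{-\infty}^{-R}h_\gamma\big(\tfrac12(\xi^n-R^n)\big)d\xi,$$
which is negative for large $U$. This proves the claim.

By Lemma 7, every orbit of (7) from the section has $u(-R)\ge-K_R$, where $K_R=C(1+R)^n$. Put
$$z=\tilde u-K_Re^{-(\xi+R)/2},$$
so that $z(-R)\le u(-R)$. For $Y\le0$ we have $h_\gamma'=-h_\gamma^{1+\gamma}\le-1$ wherever $h_\gamma$ is finite. Hence, on $[-R,-1]$,
$$z'=h_\gamma(\tilde Y)+\tfrac12(\tilde u-z)<h_\gamma(z+\xi^n).$$
By (∗), $u(-1)\ge\tilde u(-1)-\eta_R$, where $\eta_R=K_Re^{-(R-1)/2}$.

Now apply (∗) to $\tilde u-\eta_R-\eta(\xi+1)$ on $[-1,R']$, and use $u'\ge0$ beyond $R'$. Letting $\varepsilon\to0$, $\eta\to0$ and $R'\to\infty$ gives
$$\liminf_{\varepsilon\to0}\ \inf_u\widehat T_\varepsilon(u)\ge S(-U)-\eta_R.$$
By Lemma 8, $S$ obeys the same lower bound, so $S(-\infty)$ is finite. For $u\le-U$, monotonicity bounds both maps above by $S(-U)+o(1)$. They therefore differ there by at most $\eta_R+o(1)$. Since $\eta_R\to0$ as $R\to\infty$, the convergence is uniform.

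For $\gamma=0$ the model reads $(e^u)'=e^{-\xi^n}$, so $S(u)=\log(e^u+c_n)$. ∎

## 6. Proof of Theorem 3

If $E\ge M$, the level $I=E$ lies in $y\ge\varepsilon$, so $T_\varepsilon(E)=E$. After increasing $K$, condition (5) holds for all $0<s\le s'\le1-v_0$.

**Existence of $d_\varepsilon$.** Put $W(x)=M-I(x,\varepsilon)\ge0$. Since $W^{(n)}\asymp1$, each level set of $W$ has at most $n$ points. So $L$ is continuous, and $\{W<d\}$ has a component $\mathcal J$ of length at least $L(d)/(n+1)$. An $n$-th finite difference of $W$ on $\overline{\mathcal J}$ gives
$$L(d)^n\le Cd.\tag{15}$$
Also $L(d)\ge c\sqrt d$ for small $d$, since $W$ vanishes at an interior minimum.

Consider the ratio $L(d)H(1-d/\varepsilon)/d$. For fixed $\varepsilon$ it tends to $0$ as $d\to0$, by (15) and the Lipschitz property. At $d=s\varepsilon$, with $s>0$ small and fixed, it tends to $\infty$ as $\varepsilon\to0$. Thus $d_\varepsilon$ exists and is $o(\varepsilon)$. From now on write $d=d_\varepsilon$ and $L=L(d)$.

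**Lower bound.** Put $D=M-E(x)$. Suppose that $0<D\le d/2$ and $y<\varepsilon$. Then $D-W\ge(\varepsilon-y)/2$, so $W<d$ and $\varepsilon-y\le2D\le d$. By (5), $H(y/\varepsilon)\le2KD/L$. Thus, while $0<D\le d/2$,
$$D'\ge-\frac CL\,D\,\mathbf 1_{\{W<d\}}.$$
The set $\{W<d\}$ has measure $L$. Hence $D(a)\ge e^{-C}\min(D(-a),d/2)$.

**Upper bound.** Rescale with $x_\varepsilon\in\mathcal J$, $y_\varepsilon=\varepsilon$, $\ell=L$ and $\delta=d$. Interpolate $W$ at $n$ equally spaced points spanning $\overline{\mathcal J}$. Lagrange's formula with remainder, together with (15), gives
$$W\le Cd(1+|\xi|)^{n-1}+CL^n(1+|\xi|)^n\le Cd(1+|\xi|)^n.$$
So $Q_\varepsilon\le W/d\le C(1+|\xi|)^n$. For $Y\le-1$ with $y\ge\varepsilon v_0$, condition (5) gives
$$h_\varepsilon(Y)=g_0\frac{H(1+dY/\varepsilon)}{H(1-d/\varepsilon)}\ge\frac{g_0}K|Y|.$$
Lemma 7 yields $T_\varepsilon(E)\ge b-Cd\ge M-(C+1)d$. Together with $T_\varepsilon(E)\ge E$, this proves the upper bound. ∎

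## 7. Proof of Theorem 4

Write $\Pi=R_{\mu,\varepsilon}\circ T_\varepsilon$, where $R_{\mu,\varepsilon}$ is the passage along $\Gamma$ from $x=a$ to $x=-a$. Let $R_{\mu,0}$ be the same passage for $X_\mu^+$. Then $R_{\mu,0}(\mu)=\mu$. So at $(E,\mu)=(0,0)$ its derivatives in $E$ and $\mu$ are $\lambda$ and $1-\lambda$.

This passage lies in a region $y\ge c$, where the orbits are those of $X^++H(y/\varepsilon)X^-$. Convexity gives $v|H'(v)|\le2H(v/2)\to0$ as $v\to\infty$. Hence $R_{\mu,\varepsilon}\to R_{\mu,0}$ in $C^1$ with respect to $(E,\mu)$. The bound on $v^2H''$ keeps $R_{\mu,\varepsilon}''$ bounded.

Fix a small $\eta>0$. In Steps 1 and 2, constants are independent of $\eta$, and $o(1)$ refers to $(E_1,\mu,\varepsilon)\to0$ with $\eta$ fixed. In these two steps we assume that $H$ is $C^2$ on $[v_1,\infty)$.

**Step 1: monotonicity in $\mu$.** Put $\chi(y)=H(y/\varepsilon)$, and write (6) as $E'=F(x,E,\mu)=G\chi(\psi)$.

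By Lemma 6, an orbit starting in $[-E_1,E_1]$ has $E(x)=o(1)$. Hence $\int\chi\,dx=o(1)$, and $y\ge c_\eta>0$ for $|x|\ge\eta$. In particular $\chi'=o(1)$ for $|x|\ge\eta$. For $|x|\le\eta$ we have $|f|<\frac12gH(v_1)$, so the orbit stays above $y=\varepsilon v_1$.

Let $k=G\psi_E|\chi'|\asymp|\chi'|$. The variation $j(x)=\partial E(x)/\partial E(-a)$ satisfies
$$\log j(x)=-\int_{-a}^xk+o(1).\tag{16}$$
Since $\psi(0,E)=E$, we have $|\psi_\mu|\le C|x|$, and so $|F_\mu|\le C\chi+C|x|k$. Using $\int k(x)\exp(-\int_x^ak)\,dx\le1$, we get
$$|\partial_\mu T_\varepsilon|\le\int|F_\mu|\frac{j(a)}{j(x)}dx\le C\eta+o(1).$$
Therefore
$$\partial_\mu\Pi\le-\tfrac12(\lambda-1).\tag{17}$$

**Step 2: convexity where the slope is near $1$.** Suppose that $|\log\Pi'(E)|\le\frac12\log\lambda$. Since $R'_{\mu,\varepsilon}=\lambda+o(1)$, equation (16) shows that $\int|\chi'|\,dx\asymp1$ and $j\asymp1$ along this orbit.

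Thus $|\chi'|\ge c/\eta$ somewhere in $|x|\le\eta$, whereas $\chi'=o(1)$ at $x=-a$. Since $\chi''\ge0$ and $|dy/dx|\le C$, it follows that $\int\chi''dx\ge c/\eta$. Consequently
$$(\log T_\varepsilon')'=\int F_{EE}\,j\,dx\ge c\int\chi''dx-C\int(\chi+|\chi'|)\,dx\ge\frac c\eta-C.$$

For small $\eta$, we conclude that $(\log\Pi')'\ge1$ wherever $|\log\Pi'|\le\frac12\log\lambda$. As $E_1$ is small, there is then $E_*\in[-E_1,E_1]$ with
$$\operatorname{sgn}(E-E_*)\,(\Pi'(E)-1)\ge\tfrac12|E-E_*|\qquad(|E|\le E_1).\tag{18}$$

**Step 3: removing smoothness, and counting.** For general $H$, replace it in the passage through the box by
$$H_i(v)=\int_0^1H(v+s/i)\,\omega(s)\,ds,$$
where $\omega$ is a smooth probability density supported in $(0,1)$. These functions are smooth and nonincreasing, and are convex on $[v_1,\infty)$. They satisfy $H_i\le H$ and converge uniformly to $H$ on the relevant half-line.

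All the estimates above are therefore uniform for large $i$. By Gronwall's inequality the return maps converge uniformly. Along a subsequence on which $E_*$ converges, the integrated forms of (17) and (18) pass to the limit. So $\Pi-\mathrm{id}$ strictly decreases up to $E_*$ and strictly increases after it.

Now fix $E_1$. By Lemma 6, $\Pi\to R_{0,0}(\max(E,0))$ uniformly as $(\mu,\varepsilon)\to0$. Hence $\Pi-\mathrm{id}$ is positive at $\pm E_1$ for small $(\mu,\varepsilon)$, and its minimum at $\mu=0$ tends to $0$ with $\varepsilon$. By (17), that minimum has a unique zero $\mu_\varepsilon$, and $\mu_\varepsilon\to0$. This proves the count.

**Step 4: location.** Consider any scaling that satisfies the hypotheses of Lemma 8 with $\mu=0$. It still satisfies them with $\mu=b+\delta\hat\mu$, for fixed $\hat\mu$. The tail bound gives
$$R_{\mu,\varepsilon}-R_{\mu,0}=O(H(c/\varepsilon))=O(\delta^{1+q}/\ell)=o(\delta).$$
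Since $R_{\mu,0}(E)=\mu+(\lambda+o(1))(E-\mu)$, Lemma 8 yields, locally uniformly in $u$,
$$\delta^{-1}(\Pi-\mathrm{id})(b+\delta u)\longrightarrow\lambda S(u)-u-(\lambda-1)\hat\mu.\tag{19}$$

In the setting of Theorem 2 we have $S(u)\ge\max(u,S(-\infty))$, so the right side tends to $+\infty$ at both ends. By Step 3, the minimum of the left side is then attained at bounded $u$. It therefore converges to $(\lambda-1)(\mu_*-\hat\mu)$, which locates $\mu_\varepsilon$.

For $S=\log(e^u+c_n)$ the minimum is at $e^u=c_n/(\lambda-1)$, which gives the stated value. ∎

## 8. Proof of Theorem 5

Let $\mathcal H$ be the set of finite, continuous, nonincreasing functions on $\mathbb R$ that vanish on $[0,\infty)$. Write $S_h=S[h,\xi^n]$.

We show that a generic $\varphi$ has every $h\in\mathcal H$ as a rescaling limit. This idea comes from Doeblin's universal laws in probability. We then construct a model with many fixed points.

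**Step 1: the residual set.** Choose a countable set $\mathcal H_0\subset\mathcal H$, dense for locally uniform convergence, consisting of smooth functions that are positive constants near $-\infty$.

For $h\in\mathcal H_0$ and $j\in\mathbb N$, let $\mathcal U(h,j)$ consist of those $\varphi\in\mathcal T$ for which there are $v,\alpha\in(0,1)$ and $t>1$ with
$$t^{-1/j}<\frac\alpha j,\qquad tH(v)<\alpha,\qquad\sup_{|Y|\le j}|tH(v+\alpha Y)-h(Y)|<\frac1j.\tag{20}$$
This set is open.

To prove that it is dense, first replace a given $\varphi$ by $\varphi((1+\eta)\,\cdot)$ with $\eta$ small. We may then assume that $\varphi=1$ on $[v',\infty)$ for some $v'\in(0,1)$. Fix $v\in(v',1)$ and put $\bar h=h(-\infty)$. Choose $\alpha$ so small that $v-j\alpha>v'$ and that $k(s)=h((s-v)/\alpha)$ equals $\bar h$ for $s\le v'$.

For large $t$, the convex combination
$$\varphi_t=(1-\bar h/t)\,\varphi+(\bar h/t)(1-2k/\bar h)$$
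lies in $\mathcal T$, and it tends to $\varphi$ as $t\to\infty$. On $[v',\infty)$ its function $H$ equals $k/(t-k)$. So (20) holds for large $t$, which proves density.

The condition that $\varphi'>0$ on $[-1+1/j,1-1/j]$ is also open and dense. Let $\mathcal G$ be the intersection of all these sets.

Fix $\varphi\in\mathcal G$ and $h\in\mathcal H$. A diagonal choice in (20) gives a sequence of triples $(v,\alpha,t)$, with $j\to\infty$, along which $tH(v+\alpha Y)\to h(Y)$. Put
$$\ell=\Big(\frac{g_0}{At}\Big)^{1/(n-1)},\qquad\delta=A\ell^n,\qquad\varepsilon=\frac\delta\alpha,\qquad x_\varepsilon=0,\qquad y_\varepsilon=\varepsilon v.$$
The first condition in (20) gives $\ell/\alpha\to0$. Hence $\varepsilon\to0$ and $y_\varepsilon\ell/\delta\to0$.

Here $h_\varepsilon(Y)=tH(v+\alpha Y)$. It is at most $\alpha$ for $Y\ge0$ and vanishes for $Y\ge1/\alpha$. So $h_\varepsilon\le2/(1+Y)$ for $Y\ge0$, and Lemma 8 applies. Since $R_{\mu,\varepsilon}=R_{\mu,0}$ for ST type, (19) holds along this sequence with $S=S_h$.

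**Step 2: a model with a half-line of fixed points.** For $h\in\mathcal H$, a solution starting from $u<0$ moves only while $|\xi|\le|u|^{1/n}$. By monotonicity of $h$,
$$|S_h(u)-S_{\tilde h}(u)|\le2|u|^{1/n}\sup_{[u,0]}|h-\tilde h|\qquad(h,\tilde h\in\mathcal H).\tag{21}$$

Take $h^c(Y)=c(-Y)_+^{1-1/n}$. The model is invariant under $u(\xi)\mapsto s^{-n}u(s\xi)$ for $s>0$. So $S_{h^c}(u)=\theta(c)u$ for $u<0$. By (21), $\theta$ is continuous, and $\theta(0)=1$.

For $c=2n$, the function $-2\xi^n$ is a solution on $\xi\le0$. Every solution starting from a negative value lies between it and the zero solution. Thus $\theta(2n)=0$. We can therefore fix $c>0$ with $\theta(c)=1/\lambda$, and then $\lambda S_{h^c}(u)=u$ for all $u<0$.

**Step 3: perturbing the model.** Let $u_i$ be the solution for $h^c$ starting from $-i$, for $1\le i\le N+1$, and put $Y_i=u_i+\xi^n$. We have $Y_i(0)\le-i/\lambda<0$. By scaling, $\min Y_i=-iy_*$ for some $y_*>0$. All zeros of $Y_i$ are simple, since $Y_i'=n\xi^{n-1}\ne0$ there.

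Choose nonzero smooth bumps $\beta_i\ge0$ supported in $(-iy_*,-(i-1)y_*)$. We take
$$h=h^c+\sum_{i=1}^{N+1}(-1)^i\tau_i\beta_i,$$
choosing $\tau_i>0$ in the order $i=N+1,N,\dots,1$. Small $\tau_i$ keep $h$ in $\mathcal H$.

The bumps of index greater than $i$ do not affect $u_i$. After the $i$-th bump is added, the change $\Delta$ in this solution satisfies
$$\Delta'=k(\xi)\Delta+(-1)^i\tau_i\beta_i(Y_i),\qquad|k|\le C(1+|Y_i|^{-1/n}).$$
Here we used the inequality $|s_+^{1-1/n}-z_+^{1-1/n}|\le|z|^{-1/n}|s-z|$.

The coefficient $k$ is integrable on $|\xi|\le i^{1/n}$, because the zeros of $Y_i$ are simple. By variation of constants, $\Delta(+\infty)$ is nonzero and has sign $(-1)^i$. By (21), a sufficiently small $\tau_i$ preserves the strict signs obtained earlier. Thus $\lambda S_h(u)-u$ has sign $(-1)^i$ at $u=-i$, for $1\le i\le N+1$.

**Step 4: conclusion.** Apply Step 1 to this $h$, with $\mu=b$. By (19), for small $\varepsilon$ in the sequence, $\Pi-\mathrm{id}$ alternates in sign at the points $b-i\delta$. These signs persist on an interval of $\mu$ around $b$. They give at least $N$ fixed points, which tend to $0$.

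Inequality (17) holds here too. Its proof used convexity only to control $R_{\mu,\varepsilon}$, and $\chi'$ for $|x|\ge\eta$, and both controls are automatic for ST type. Thus $\{(E,\mu):\Pi(E)=E\}$ is a smooth curve. By Sard's theorem, almost every $\mu$ is a regular value of its projection to the $\mu$-axis. For such $\mu$, every fixed point has $\Pi'\ne1$ and so corresponds to a hyperbolic limit cycle. ∎

## References

1. C. Bonet-Revés and T. M-Seara, *Regularization of sliding global bifurcations derived from the local fold singularity of Filippov systems*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1402.5237.
2. K. U. Kristiansen, *Blowup for flat slow manifolds*, Nonlinearity 30 (2017); arXiv:1603.01821.
3. K. U. Kristiansen, *The regularized visible fold revisited*, J. Nonlinear Sci. 30 (2020); arXiv:1908.06781.
4. C. Bonet-Revés and T. M-Seara, *Two regularizations of the grazing-sliding bifurcation giving non equivalent dynamics*, arXiv:2111.09069.
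5. D. D. Novaes and G. Rondón, *Smoothing of nonsmooth differential systems near regular-tangential singularities and boundary limit cycles*, Nonlinearity 34 (2021); arXiv:2003.09547.
6. R. Huzak and K. U. Kristiansen, *The number of limit cycles for regularized piecewise polynomial systems is unbounded*, J. Differential Equations 342 (2023), 34–62.
7. R. Huzak and O. H. Perez, *An unbounded number of canard limit cycles in linear regularizations of piecewise linear systems*, arXiv:2601.12602.
8. L. de Haan and A. Ferreira, *Extreme Value Theory: An Introduction*, Springer, 2006.
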